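\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, url}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\zn{\zz/n\zz}
\newcommand\rt{\tilde\rho}
\newcommand\ft{\tilde\phi}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The unknot has knotted rotants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rotation is a generalization of Conway mutation in which a tangle with $n$-fold symmetry is turned over. We show that for every $n \geq 6$ it can change the unknot into infinitely many different knots, answering a question of Anstee, Przytycki and Rolfsen. In fact, a knot is a rotant of the unknot, of some order, exactly when it has determinant one and signature zero. More generally, we find all the rotants of every knot of square-free determinant.
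\end{abstract}

\maketitle

\section{Introduction}

Suppose that a link in $S^3$ is the union of two tangles with $2n$ ends, one of which has $n$-fold rotational symmetry. Turning the symmetric tangle over produces a second link, and Anstee, Przytycki and Rolfsen \cite{apr} call the two links \emph{$n$-rotants}. They proved that rotation preserves the Kauffman bracket when $n \leq 5$ and the Kauffman polynomial when $n = 3$, and Jin and Rolfsen \cite{jr} showed that these bounds are sharp. A few classical invariants survive in every order. Traczyk \cite{tr} proved that orientation-preserving rotants have the same Conway polynomial. Dabkowski, Ishiwata, Przytycki and Yasuhara \cite{dipy} proved that any two rotant knots have the same signature, although their Conway polynomials may differ.

Conway mutation cannot knot the unknot \cite{ro}. In 1989, Anstee, Przytycki and Rolfsen \cite{apr} asked whether the unknot has a knotted $n$-rotant, and whether an unlink has a nontrivially linked one. MacColl \cite{mac} returned to the first question in connection with Khovanov homology. We answer both:
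\begin{theorem}
\label{thm:main}
For every $n \geq 6$, infinitely many distinct knots are orientation-preserving $n$-rotants of the unknot. The unlinks with two and three components have non-split $n$-rotants.
\end{theorem}
\noindent We do not settle the orders $3$, $4$ and $5$, in which a knotted rotant of the unknot would have trivial Jones polynomial.

Once the order is allowed to grow, only classical invariants survive. By the \emph{linking form} of a knot we mean that of its branched double cover, and by \emph{rotants} we mean $n$-rotants for some $n$.
\begin{theorem}
\label{thm:large}
Two knots with isometric linking forms and equal signatures are $n$-rotants for all sufficiently large $n$. Two S-equivalent oriented knots are orientation-preserving $n$-rotants for all sufficiently large $n$.
\end{theorem}
\noindent The first statement has no converse in general, since rotation can change the homology of the branched double cover \cite{pr}. It does have one when the determinant is square-free.
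\begin{theorem}
\label{thm:class}
Let $K$ be a knot of square-free determinant. A knot $K'$ is a rotant of $K$ if and only if $K$ and $K'$ have isometric linking forms and equal signatures.
\end{theorem}
\begin{cor}
\label{cor:unknot}
A knot is a rotant of the unknot if and only if it has determinant one and signature zero. It is an orientation-preserving rotant of the unknot if and only if it has trivial Alexander polynomial.
\end{cor}
\noindent For example, a single rotation unties the Conway knot, the Kinoshita--Terasaka knot, or any untwisted Whitehead double.

\subsection{Organization}
In Section \ref{sec:rotors}, we build a symmetric tangle out of local moves, in such a way that prescribed moves take effect before the tangle is turned over and none take effect afterwards. The construction is summarized in Proposition \ref{prop:key}. From it we deduce Theorem \ref{thm:main}, as well as:
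\begin{prop}
\label{prop:delta}
Two links related by doubled delta moves are $n$-rotants for all sufficiently large $n$. If the links are oriented and the moves are coherent, then the rotation may be chosen orientation-preserving.
\end{prop}
\noindent In Section \ref{sec:surfaces}, we obtain Theorem \ref{thm:large} by finding such moves on the bands of a spanning surface. In Section \ref{sec:forms}, we show that rotation preserves the linking form when the determinant is square-free, which gives Theorem \ref{thm:class} and its corollary.

\subsection{Acknowledgements}
Several of our ingredients come from earlier work. The failure of bilateral symmetry in order six also underlies the examples of F\"oldes \cite{fo} for graphs and of Jin and Rolfsen \cite{jr} for links. Our handling of local moves as thickened trees follows Habiro \cite{ha}, and the commutator curve in the proof of Theorem \ref{thm:main} goes back to Milnor \cite{mi}. Lemma \ref{lem:bands} adapts an argument of Naik and Stanford \cite{ns} to non-orientable surfaces. Lemma \ref{lem:homeo} is a version of a theorem proved for closed surfaces by Gadgil and Pancholi \cite{gp}. Lemma \ref{lem:lagr} uses the eigenspace method for invariant Lagrangians described by Przytycki \cite{pr}.

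\section{A construction of rotors from local moves}
\label{sec:rotors}

All submanifolds are piecewise smooth, and links are considered up to ambient isotopy. Let $B$ be the unit ball in $\cc \times \rr \subset S^3$ and let $D$ be its equatorial disk. Fix $n \geq 3$ and define
\begin{align*}
\rho(z,t) = (e^{2\pi i/n} z, t), \qquad \phi(z,t) = (\bar z, -t).
\end{align*}
Our tangles have their ends at the points
$$a_j = e^{2\pi i (j - 1/4)/n}, \qquad b_j = e^{2\pi i (j + 1/4)/n} \qquad (j \in \zn)$$
of the equator. A \emph{rotor} is a tangle $R \subset B$ with $\rho(R) = R$, and a \emph{stator} is any tangle $S$ in the complementary ball. The links $S \cup R$ and $S \cup \phi(R)$ are \emph{$n$-rotants}. A rotor misses the axis of $\rho$, so it has a symmetric diagram, as required in \cite{apr}. The rotation is \emph{orientation-preserving} if $S \cup R$ is oriented and $\rho$ preserves the orientation of $R$. In that case we reverse all the strands of $\phi(R)$ to match $S$.

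We first describe the local moves. A \emph{strip} in a ball $U$ is an embedding of $I \times I$ which meets $\partial U$ exactly in its \emph{ends} $I \times \partial I$. Its \emph{sides} are $\partial I \times I$, its \emph{core} is $\{\frac12\} \times I$, and its \emph{rungs} are the arcs $I \times \{t\}$. A system of disjoint strips is \emph{standard} if the cores form a trivial tangle. By untwisting, such a system may be identified with a system of vertical strips in $D^2 \times I$. Hence any two standard systems of $k$ strips are related by an orientation-preserving homeomorphism of balls which matches their parametrizations.

Suppose that a link meets $U$ in the sides of a standard system of three strips. Choose three new disjoint strips with the same parametrized ends, such that any two of them are isotopic rel $\partial U$ to the corresponding two old strips. Replacing the old sides by the new ones is a \emph{Brunnian move}. If the link is oriented, the move is \emph{coherent} when the two sides of each strip run in opposite directions. The basic example comes from the delta move \cite{mn}, which exchanges the braids $\sigma_1 \sigma_2^{-1} \sigma_1$ and $\sigma_2 \sigma_1^{-1} \sigma_2$. Widening each strand to a flat strip gives a Brunnian move, the \emph{doubled delta move}. Here the new strips are standard as well.

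The ball of a Brunnian move is a regular neighborhood of a tree, its \emph{spine}, formed from one rung of each old strip and a tripod joining the midpoints of these rungs. By isotopies preserving the link, we can put the spine in general position and shrink the ball as close to it as we like. Carrying the move along with the ball does not change the link it produces.

Now let $T \subset D$ be the rotor consisting of the $n$ chords from $b_j$ to $a_{j+1}$, oriented in that direction. We call the short arc of the equator from $a_j$ to $b_j$ the $j$th \emph{gate}. The chords and gates bound a disk $P \subset D$. A \emph{leg} is a collar of a gate in $P$, that is, a rectangle with the gate as one end and with its sides on $T$. We always choose disjoint legs, one for each gate. Any two such choices are related by an isotopy of $B$ which fixes $\partial B$ and preserves $P$.

A \emph{site} is a ball in the interior of $B$, equipped with a Brunnian move on $T$, such that
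\begin{itemize}
\item its three strips lie in three different legs, each being the part of its leg between two interior rungs, and
\item it meets $T$ and the legs nowhere else.
\end{itemize}
The \emph{support} of the site is the corresponding three-element subset of $\zn$. We say that a stator $S$ is \emph{capped outside} a set $O \subset \zn$ if each gate with index $j \notin O$ cobounds a disk with an arc of $S$, where these disks are pairwise disjoint and their interiors miss $B \cup S$.

A capped leg can be retracted, and this undoes every Brunnian move in which it takes part. So we may add rotated copies of a move without affecting the link, provided that each copy involves a capped leg. To make this precise, let $G$ be the dihedral group generated by $\rho$ and $\phi$. It preserves $T$ and acts on the indices of the gates by the maps $j \mapsto \pm j + s$.

\begin{prop}
\label{prop:key}
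Let $S$ be capped outside $O$. Let $T'$ be obtained from $T$ by the moves in disjoint sites $U_1, \dots, U_m$ with supports $A_1, \dots, A_m \subset O$. Suppose that
\begin{align}
\label{eqn:asym}
g(A_i) \not\subset O \quad \text{for all $i$ and all } g \in G \setminus \{1\}.
\end{align}
Then there is a rotor $R$ such that $S \cup R$ is isotopic to $S \cup T'$ and $S \cup \phi(R)$ is isotopic to $S \cup T$. If $S$ is oriented compatibly with $T$, then the rotation is orientation-preserving and both isotopies respect orientations.
\end{prop}

\begin{proof}
After an isotopy, we may assume that the legs are the components of $P \cap \{|z| \geq 1 - \epsilon\}$, so that $G$ permutes them. We adjust the sites by further isotopies preserving $T$ and the legs. First make the $3m$ rungs in their spines into arcs $|z| = \text{const}$ of distinct radii. Then perturb the tripods so that the union of the spines misses the axis and embeds in the quotient $B/\rho$. This is possible by general position for graphs in a 3-manifold. The rotated copies of the spines are now disjoint, and after shrinking the sites, so are the $nm$ balls $\rho^k(U_i)$.

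Form $R$ from $T$ by performing in each $\rho^k(U_i)$ the image under $\rho^k$ of the move in $U_i$. Then $R$ is a rotor, and it inherits a $\rho$-invariant orientation from $T$. The moves replace the legs by disjoint embedded rectangles with the same ends, each of which meets $R$ exactly in its sides.

For $j \notin O$, the $j$th of these rectangles and the disk capping its gate together form an embedded disk. This disk meets $S \cup R$ in an arc of its boundary, and the rest of its boundary is the inner end of the leg. Push the link across all of these disks. In any site whose support is not contained in $O$, the link now consists of the sides of at most two of the new strips. An isotopy inside the site returns them to their old positions. By \eqref{eqn:asym}, this applies to every $\rho^k(U_i)$ with $\rho^k \neq 1$. The remaining sites $U_i$ miss the legs with $j \notin O$, so we can push the link back out along those original legs and their caps. We arrive at $S \cup T'$.

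The tangle $\phi(R)$ is obtained from $T$ by moves in the disjoint sites $\phi\rho^k(U_i)$. By \eqref{eqn:asym}, none of these has support contained in $O$, so the same procedure takes $S \cup \phi(R)$ to $S \cup T$. Each procedure returns $S$ to its original position, and every component meets $S$, so orientations are respected.
\end{proof}

We are free to space the gates as we please.

\begin{lem}
\label{lem:gates}
Suppose that a link is presented as $S \cup T$ with $N$ gates and with some disjoint sites, and let $O \subset \zn$ have $N$ elements. After an isotopy, the link has such a presentation with $n$ gates, in which the old gates are indexed by $O$, the stator is capped outside $O$, and the sites remain sites. If the link was oriented compatibly with $T$, it still is.
\end{lem}

\begin{proof}
Each chord cuts a half-disk off $D$. After perturbing and shrinking the sites, we can find in this half-disk any number of parallel arcs which miss the sites and run from the part of the chord outside the legs to the equator. Push a thin finger of the link along each arc, within the plane of $D$, until it protrudes from $B$. Every finger creates a new gate, which is capped by its tip and has a leg missing the sites. With the right number of fingers on each chord, an orientation-preserving homeomorphism of $(S^3, B, D)$ carries the result to the required presentation.
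\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be the usual spanning surface of the $(p,q,r)$ pretzel link, consisting of two disks joined by three bands with $p$, $q$ and $r$ half twists. We use the triples $(1,-1,1)$, $(0,0,1)$ and $(0,0,0)$, for which $\partial F$ is the unlink with one, two and three components, respectively. The exterior $H$ of $F$ is a handlebody, and
$$\pi_1(H) = \langle x, y, z \mid xyz \rangle$$
is generated by meridians of the bands. Consider $w = [[x,y],z]$. As $z$ is a primitive element of this free group, it commutes only with its own powers. So $w$ is a nontrivial element of the commutator subgroup.

Let $U = D^2 \times I$ be a box placed across the bands between the first disk and the twists, meeting $F$ in three vertical strips. Regard these as three straight strands of a pure braid whose fourth strand traces out the word $w$. Close up the fourth strand inside $U$ to obtain a curve $\eta$. Deleting any one strip makes the braid trivial, so $\eta$ bounds a disk in $U$ missing the other two.

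Given a nontrivial knot $J$, remove a tubular neighborhood $N(\eta)$ and glue in the exterior $E(J)$, exchanging meridians and longitudes. Applied to an unknot in a ball, this operation returns the ball, up to homeomorphism rel boundary. It therefore produces three new strips in $U$. Since $\eta$ is also unknotted in a smaller ball missing any two given strips, these two are unchanged up to a homeomorphism of $U$ rel boundary, and hence up to isotopy. We have defined a Brunnian move. It turns $F$ into a surface $F_J$ with exterior
$$X = \big(H \setminus \operatorname{int} N(\eta)\big) \cup E(J).$$

A ball containing $U$ and the first disk presents $\partial F$ as $S \cup T$ with three gates, and with $U$ as a site. Apply Lemma \ref{lem:gates} with $O = \{0,1,3\}$. For $n \geq 6$, the gaps $1$, $2$ and $n-3$ in this set are distinct, so no nontrivial element of $G$ preserves it. By Proposition \ref{prop:key}, the links $\partial F$ and $\partial F_J$ are $n$-rotants. When $F$ is orientable, the boundary orientation makes the rotation orientation-preserving.

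We claim that both boundary components of $H \setminus \operatorname{int} N(\eta)$ are incompressible. A compressing disk for $\partial H$ would place $w$ in a proper free factor of $\pi_1(H)$. But such a factor is generated by a primitive element, and meets the commutator subgroup trivially. A compressing disk for $\partial N(\eta)$ would be bounded by a longitude, forcing $w = 1$. This proves the claim. It follows that $\partial X$ and $\partial E(J)$ are $\pi_1$-injective in $X$. In particular, if a disk meets $F_J$ exactly in its boundary, an interior circle of $F_J$, then this circle bounds a disk in $F_J$.

Suppose that $\partial F_J$ is split, and choose a splitting sphere meeting $F_J$ transversely in as few circles as possible. There is at least one circle, since $F_J$ is connected. One that is innermost on the sphere bounds a disk in $F_J$. Surgering the sphere along an innermost subdisk of this disk gives two spheres, one of which splits the link and has fewer circles. This contradiction proves the statement about unlinks.

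Finally, for $(p,q,r) = (1,-1,1)$, the surface $F_J$ is a genus one Seifert surface. The exterior of the knot $\partial F_J$ is obtained from $X$ by identifying two $\pi_1$-injective copies of $F_J$ in $\partial X$. So $\pi_1(X)$ injects into the knot group, and the torus $\partial E(J)$ is incompressible in the knot exterior. Simplicial volume is additive along incompressible tori \cite{so}, so that of $\partial F_J$ is at least that of $J$. Letting the latter tend to infinity, we obtain infinitely many distinct knots.
\end{proof}

\begin{rem}
When $n \leq 5$, either $O$ or its complement has at most two elements, so $O$ is preserved by a reflection and \eqref{eqn:asym} fails. Thus six is the least order to which the construction applies.
\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
We first arrange for the moves to take place in disjoint balls. Suppose that $L_1$ is obtained from $L$ by doubled delta moves in disjoint balls, and that $L_2$ is obtained from $L_1$ by one more. Each of these balls meets $L_1$ in the sides of a standard system, so it is a regular neighborhood of a tree meeting $L_1$ only in its endpoints. By general position, an isotopy of the pair $(S^3, L_1)$ carries the last ball off the others. By induction, our second link is obtained from the first link $L$ by moves in disjoint balls $U_1, \dots, U_m$. Inserting a move and its inverse if need be, we may assume $m \geq 1$.

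Next we turn these balls into sites. Enlarge them slightly and join them by $m-1$ tubes missing $L$. This gives a ball $U$ which meets $L$ in the sides of a standard system of $3m$ strips extending the given ones. We compare it with the tangle $T$ having $N = 6m$ gates. For each odd $j$, the chord from $b_{j-1}$ to $a_{j+1}$ cuts off a piece of $P$ containing the $j$th gate. Attach to this piece the half-disk in $B$ which hangs vertically below that chord. The result is a strip whose sides are the two chords of $T$ adjacent to the gate. These $3m$ strips are disjoint, their cores form a trivial tangle, and their sides make up all of $T$.

There is therefore an orientation-preserving homeomorphism $U \to B$ matching the two systems of strips, and we extend it over $S^3$. Choose the parametrizations so that the original strips in the $U_i$ land in the odd legs, and choose the even legs short enough to miss the $U_i$. Then $L = S \cup T$ and each $U_i$ is a site. The sides of each strip in $B$ run in opposite directions, so for coherent moves we can also match the orientation of $L$ with that of $T$.

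Now let $n \geq 2^{N+1}$ and apply Lemma \ref{lem:gates} with $O = \{2, 4, 8, \dots, 2^N\}$. An ordered pair of distinct elements of $O$ is determined by its difference mod $n$. Let $a$, $b$, $c$ be distinct elements of $O$. If $j \mapsto j + s$ carries them into $O$, then $(a+s) - (b+s) = a - b$ gives $s = 0$. If $j \mapsto s - j$ does so, then $(s-b) - (s-a) = a - b$ gives $s - b = a$, and likewise $s - c = a$, which is impossible. So \eqref{eqn:asym} holds, and Proposition \ref{prop:key} applies.
\end{proof}

\section{Spanning surfaces}
\label{sec:surfaces}

Naik and Stanford \cite{ns} proved that two oriented knots are S-equivalent if and only if they are related by coherent doubled delta moves. In particular, these moves undo every knot with trivial Alexander polynomial. Their proof rests on the string link version of a theorem of Murakami and Nakanishi \cite{mn}: \emph{two string links with the same pairwise linking numbers are related by delta moves.} We need the counterpart of their result for moves which need not be coherent.

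A compact surface $F \subset S^3$, orientable or not, carries the Gordon--Litherland form
$$\mathcal{G}(x,y) = \operatorname{lk}(x, \tau y)$$
on $H_1(F)$, where $\tau y$ is obtained by pushing $y$ off $F$ in both normal directions \cite{gl}. For a Seifert surface of a knot, $\mathcal{G}$ is the symmetrized Seifert form. It is then even, its determinant is odd, and it reduces mod 2 to the intersection form. It also presents the linking form of the knot and has the same signature as the knot.

\begin{proof}[Proof of Theorem \ref{thm:large}]
The second statement follows from Proposition \ref{prop:delta} and the theorem of Naik and Stanford. For the first, let $F_0$ and $F_0'$ be Seifert surfaces for the two knots. Attaching a trivial tube adds a hyperbolic plane to the form, and we attach at least two tubes to each surface so as to make the genera equal.

Nikulin \cite[Corollary 1.13.3]{ni} proved that an indefinite even lattice of rank at least three is determined by its rank, signature and discriminant quadratic form, provided that the rank exceeds the minimal number of generators of the discriminant group by at least two. On a group of odd order, the quadratic form is determined by the associated bilinear form, which in our case is the linking form up to a conventional sign. Hence there is an isometry $\alpha : H_1(F_0) \to H_1(F_0')$ of Gordon--Litherland forms. It preserves the intersection forms mod 2.

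Take the boundary connected sum of each surface with a small M\"obius band $M$ having one positive half twist. This leaves the knots unchanged and adds the same rank one summand to both forms. By Lemma \ref{lem:homeo} below, the isometry $\alpha \oplus 1$ is induced by a homeomorphism $F_0 \natural M \to F_0' \natural M$, for suitable orientations of the cores of the two copies of $M$. By Lemma \ref{lem:bands}, the knots are related by doubled delta moves, and Proposition \ref{prop:delta} finishes the proof.
\end{proof}

\begin{lem}
\label{lem:homeo}
Let $F_0$ be a compact, connected, orientable surface of genus $g \geq 1$ with one boundary component. If an automorphism $\psi$ of $H_1(F_0)$ preserves the intersection form mod 2, then the automorphism $\psi \oplus 1$ of $H_1(F_0) \oplus H_1(M)$ is induced by a homeomorphism of $F_0 \natural M$.
\end{lem}

\begin{proof}
Homeomorphisms of $F_0$ fixing the boundary realize all of $\mathrm{Sp}(2g,\zz)$, which surjects onto $\mathrm{Sp}(2g,\zz/2\zz)$. So we may assume that $\psi$ is the identity mod 2. By the Euclidean algorithm, such a matrix is a product of sign changes $x_i \mapsto -x_i$ and transvections $x_i \mapsto x_i \pm 2x_j$. Each of these transvections is the composite of a sign change with a map $x_i \mapsto -x_i \mp 2x_j$. Since the intersection form is unimodular, $\psi$ is therefore a product of maps
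$$x \mapsto x - 2 \langle x, u \rangle v, \qquad \text{where } \langle v, u \rangle = 1.$$
The symplectic group is transitive on such pairs $(v,u)$, so it is enough to realize one of these maps.

Write $F_0 = F_1 \natural F_2$, where $F_2$ has genus one. The surface $F_2 \natural M$ is a M\"obius band with a hole, into which a copy of $F_2$ has been glued. Sliding the hole once around the band fixes the outer boundary and reverses the boundary of the hole. Extend this homeomorphism over $F_2$ by a reflection which reverses one standard generator of $H_1(F_2)$ and fixes the other, and over $F_1$ by the identity. It acts on $H_1(F_0)$ by a map of the required form. It also fixes the generator of $H_1(M)$, since twice this class is represented by the boundary of $F_2 \natural M$.
\end{proof}

\begin{lem}
\label{lem:bands}
Let $F$ be a compact, connected surface with nonempty boundary. If two embeddings of $F$ in $S^3$ induce the same Gordon--Litherland form on $H_1(F)$, then their boundaries are related by doubled delta moves.
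\end{lem}

\begin{proof}
Write $F$ as a disk with bands, and let $x_i \in H_1(F)$ be the class running once over the $i$th band. After an isotopy, the embeddings agree in a ball containing the disk, and their bands form two systems of strips with the same ends in the complementary ball. Identify this ball with $D^2 \times I$ so that the cores form string links.

One system can be turned into the other by crossing changes and full twists of the strips. For $i \neq j$, a crossing change between the $i$th and $j$th strips changes the linking number of their cores by $\pm 1$ and changes $\mathcal{G}(x_i,x_j)$ by twice as much. No other crossing change or twist affects either number. So the two string links have the same linking numbers, and are related by delta moves.

Carry the first system of strips along with its cores, flattening the strips inside the ball of each move. The boundary of the surface changes by doubled delta moves. The form $\mathcal{G}$ does not change, because a delta move preserves the sign of the crossing between any two of its strands. The two systems now have the same cores and ends, so they differ by full twists. A full twist in the $i$th strip changes $\mathcal{G}(x_i,x_i)$ by 2, so the two systems are isotopic.
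\end{proof}

\section{The linking forms of rotants}
\label{sec:forms}

Stereographic projection identifies $\partial B$ with the Riemann sphere, and the ends of our tangles with the roots of $z^{2n} + 1$. The double cover $\Sigma$ branched over these points is the curve $y^2 = z^{2n} + 1$, of genus $n-1$. With $\zeta = e^{2\pi i/n}$, the maps $\rho$ and $\phi$ lift to
$$\rt(z,y) = (\zeta z, y), \qquad \ft(z,y) = (1/z, \, y/z^n).$$
These preserve orientation and satisfy $\ft^2 = 1$ and $\ft\rt\ft = \rt^{-1}$.

\begin{lem}
\label{lem:lagr}
Every $\rt$-invariant Lagrangian subspace of $H_1(\Sigma;\qq)$ is $\ft$-invariant.
\end{lem}

\begin{proof}
The holomorphic forms $z^{j-1}dz/y$ with $1 \leq j \leq n-1$ and their conjugates are an eigenbasis for $\rt$. So $H_1(\Sigma;\cc)$ is a sum of two-dimensional eigenspaces $E_\lambda$, one for each $n$th root of unity $\lambda \neq 1$. The intersection form $\omega$ pairs $E_\lambda$ perfectly with $E_{\bar\lambda}$. The complexified Lagrangian is a sum of subspaces $\mathcal{L}_\lambda \subset E_\lambda$. Since $\mathcal{L}_{\bar\lambda}$ is both the conjugate of $\mathcal{L}_\lambda$ and its annihilator in $E_{\bar\lambda}$, each of these subspaces is a line. If $x$ spans $\mathcal{L}_\lambda$, then $\ft x \in E_{\bar\lambda}$, and
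$$\omega(x, \ft x) = \omega(\ft x, \ft^2 x) = -\omega(x, \ft x).$$
Thus $\ft x$ annihilates $\mathcal{L}_\lambda$, and so lies in $\mathcal{L}_{\bar\lambda}$.
\end{proof}

\begin{prop}
\label{prop:form}
If a knot $S \cup R$ has square-free determinant, then its linking form is isometric to that of its rotant $S \cup \phi(R)$.
\end{prop}

\begin{proof}
The branched double cover of the knot is a rational homology sphere $Y = V \cup_\Sigma W$, where $V$ lies over the stator and $W$ over the rotor. We have an exact sequence
\begin{align}
\label{eqn:mv}
0 \to H_1(\Sigma) \to H_1(V) \oplus H_1(W) \to H_1(Y) \to 0.
\end{align}
Let $\Lambda$ be the kernel of $H_1(\Sigma) \to H_1(W)$, and let $\overline\Lambda$ consist of the classes with a nonzero multiple in $\Lambda$. We claim that these groups coincide.

Suppose that $x \in \overline\Lambda$ vanishes in $H_1(Y)$. By \eqref{eqn:mv}, some $x' \in x + \Lambda$ vanishes in $H_1(V)$. A nonzero multiple of $x'$ then vanishes on both sides of $\Sigma$, so $x' = 0$ and $x \in \Lambda$. Hence $\overline\Lambda/\Lambda$ injects into $H_1(Y)$. The linking form is zero on the image, since one class bounds rationally in $W$ while the other can be pushed into $V$. The form is nonsingular, so $|\overline\Lambda/\Lambda|^2$ divides the determinant, which proves the claim.

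Both $H_1(V)$ and $H_1(W)$ have rank at least $n-1$, and so exactly $n-1$ by \eqref{eqn:mv}. Thus $H_1(W,\Sigma)$, the cokernel of $H_1(\Sigma) \to H_1(W)$, is finite. By duality it has the same order as the torsion subgroup $\Theta$ of $H_1(W)$. Since $H_1(\Sigma)/\Lambda$ is torsion-free, $\Theta$ injects into this cokernel. We conclude that $H_1(W) = (H_1(\Sigma)/\Lambda) \oplus \Theta$, and therefore
\begin{align}
\label{eqn:split}
H_1(Y) = \big(H_1(V)/\operatorname{im} \Lambda\big) \oplus \Theta.
\end{align}
Classes in $\Theta$ bound rationally in $W$. So the splitting is orthogonal, and the form on $\Theta$ depends only on the oriented manifold $W$. If $x$ is a cycle in $V$, then some multiple $kx$ with $k > 0$ is homologous to a cycle in $\Lambda$ by a chain $c$ in $V$, and this chain can be capped off in $W$. The linking of $x$ with another cycle $x'$ in the interior of $V$ is $(c \cdot x')/k$. So the form on the first summand depends only on $V$ and $\Lambda$.

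The branched double cover of the rotant is obtained by regluing $W$ to $V$ by $\ft$, which replaces $\Lambda$ by $\ft(\Lambda)$. Now $\Lambda \otimes \qq$ is Lagrangian, and it is $\rt$-invariant because $\rt$ extends over $W$. Since $\Lambda = \overline\Lambda$, Lemma \ref{lem:lagr} gives $\ft(\Lambda) = \Lambda$. So \eqref{eqn:split} describes the linking form of the rotant as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} and Corollary \ref{cor:unknot}]
The conditions in the theorem are sufficient by Theorem \ref{thm:large}. They are necessary by Proposition \ref{prop:form} and the invariance of the signature under rotation \cite{dipy}. Taking $K$ to be the unknot gives the first statement of the corollary. A knot with trivial Alexander polynomial is S-equivalent to the unknot, so it is an orientation-preserving rotant of the unknot by Theorem \ref{thm:large}. The converse follows from Traczyk's theorem \cite{tr}.
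\end{proof}

\end{document}
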